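# On the Exact Firing Threshold of Ultra-Low-Power CMOS Spiking Neurons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of a subthreshold CMOS neuron have suggested that it fires when its membrane potential exceeds a level that does not depend on the stimulus. We derive an exact criterion for the full third-order circuit, with any transistor model of positive conductances and no separation of time scales. For every excitatory current waveform, the neuron fires if and only if its first inverter node reaches one DC level. Every spike is then at least as tall as one reference spike. The membrane criterion is exact under one explicit inequality and false under another, and both cases occur with the same transistors. For neurons that recover without undershoot, we prove that the separatrix is the stable manifold of the threshold point. With coupling capacitances, a conditional version of the criterion holds for the charge stored on the inverter node.

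## I. Introduction

An analog spiking neuron turns a current waveform into discrete events, so its designer needs to know which waveforms produce an event. The six-transistor circuit of [1] is a compact example. It approximates the Morris–Lecar model at a supply of about 200 mV.

Van Brandt, Brandsteert and Flandre [2] simulated this circuit in SPICE. They found that the critical injected charge varies with the pulse amplitude, whereas the critical membrane potential appears constant. They concluded that the latter is intrinsic, matched it to an unstable DC point, and hypothesised that this point lies on a separatrix. A deeper analysis of the dynamics was left open.

The view of a threshold as the stable manifold of a saddle goes back to FitzHugh [3]. In planar models it also explains the absence of spikes of intermediate height [4]. With more state variables the threshold is a surface, and different stimuli cross it at different voltages [5]. Recent work defines thresholds through the supplied energy [6] and computes them numerically for a third-order model [7]. An exact threshold for arbitrary inputs was obtained in [8], for a motif with one memory state, an instantaneous feedback loop and no spike termination. Switching results for monotone systems [9] do not apply directly here, because the circuit contains a negative feedback loop.

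We show that this third-order circuit has an exact scalar threshold, located on the inverter node. The key is to compare trajectories at equal values of a node voltage, instead of at equal times. This restores an order relation that the negative loop destroys. To our knowledge, neither the resulting criterion nor the bound on spike height was previously known for this circuit. All results are analytical.

Section II gives the model and its reference spike. Section III proves the criterion and then treats the separatrix, the membrane potential and coupling capacitances. Section IV concludes.

## II. Neuron Model and Operation

### A. Circuit Equations

The membrane node $v_m$ is charged by the stimulus $i(t)$ and a pMOS transistor MP$_{Na}$, and is discharged by an nMOS transistor MN$_K$. A first inverter, driven by $v_m$, sets the gate voltage $v_{GNA}$ of MP$_{Na}$. A second inverter, driven by $v_{GNA}$, sets the gate voltage $v_{GK}$ of MN$_K$, which is the output.

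With supply voltage $V$, put
$$X=(x,y,z)=(v_m,\;V-v_{GNA},\;v_{GK}).$$
Kirchhoff's current law gives
$$C_m\dot x=A(x,y,z)+i,\qquad C_1\dot y=F(x,y),\qquad C_K\dot z=G(y,z),\tag{1}$$
where $A=I_{Na}-I_K$, $F=I_{N1}-I_{P1}$ and $G=I_{P2}-I_{N2}$. Gate leakage is neglected. The capacitances are grounded until Section III-E.

Each drain current may be any smooth function of $(|V_{GS}|,|V_{DS}|)\in[0,V]^2$ that vanishes at $V_{DS}=0$, has positive output conductance, and has positive transconductance for $V_{DS}\ne0$.

Write $(f,g,h)=(A/C_m,\,F/C_1,\,G/C_K)$ and $u=i/C_m$. In the cube $D=(0,V)^3$, the seven functions
$$a=-f_x,\quad \alpha=f_y,\quad \beta=-f_z,\quad \gamma=g_x,\quad b=-g_y,\quad \delta=h_y,\quad c=-h_z\tag{2}$$
are positive. The unforced flow points into $D$ on its boundary.

A *stimulus* is any locally bounded measurable current that keeps $v_m$ between the rails. It is *excitatory* if $i\ge0$.

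An overbar denotes the average of a coefficient along a segment, as given by the mean value theorem. We repeatedly use the following standard fact [10].

**(P)** Let $\dot d=M(t)d+n(t)$, where $M$ is locally bounded with nonnegative off-diagonal entries and $n\ge0$. If $d\ge0$ at some time, then $d\ge0$ at all later times.

### B. Steady States

The equations $F=0$ and $G=0$ define increasing transfer characteristics $y=Y(x)$ and $z=Z(y)$. The equilibria correspond to the zeros of the DC current
$$N(x)=A\big(x,Y(x),Z(Y(x))\big).$$
They are the intersections in the butterfly plot of [2].

We assume that the first two zeros $x_r<x^*$ satisfy $N'(x_r)<0<N'(x^*)$, so that $N<0$ between them. They give the *resting state* $X_r$, assumed linearly stable, and the *threshold point* $X^*=(x^*,y^*,z^*)$. Distances from the latter are written
$$\xi=x-x^*,\qquad \eta=y^*-y,\qquad \zeta=z^*-z.$$

With the coefficients (2) evaluated at $X^*$, the characteristic polynomial is
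$$\chi(s)=(s+c)\big[(s+a)(s+b)-\alpha\gamma\big]+\beta\gamma\delta .$$
We have $\chi(-c)>0$ and $\chi(0)=-bcN'(x^*)/C_m<0$. Hence $X^*$ is a saddle with two negative eigenvalues and one positive eigenvalue $\lambda$. The right and left eigenvectors for $\lambda$ are
$$e=\Big(\frac{\lambda+b}{\gamma},\,1,\,\frac{\delta}{\lambda+c}\Big),\qquad \ell=\Big(1,\,\frac{\lambda+a}{\gamma},\,-\frac{\beta}{\lambda+c}\Big),$$
and $\ell\cdot e=\chi'(\lambda)/(\gamma(\lambda+c))>0$.

By the stable manifold theorem, two orbits leave $X^*$: an orbit $\Gamma_+$ along $e$ and an orbit $\Gamma_-$ along $-e$. The local stable manifold is a smooth graph
$$\xi=\theta(\eta,\zeta)=\frac{\lambda+a}{\gamma}\,\eta-\frac{\beta}{\lambda+c}\,\zeta+o(|\eta|+|\zeta|).\tag{3}$$
Nearby unforced orbits leave along $\Gamma_+$ if $\xi>\theta$, and along $\Gamma_-$ if $\xi<\theta$.

### C. Reference Spike

The orbit $\Gamma_+$ is the reference spike. Along it,
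$$\ddot x=-a\dot x+\alpha\dot y-\beta\dot z,\qquad \ddot y=\gamma\dot x-b\dot y,\qquad \ddot z=\delta\dot y-c\dot z,\tag{4}$$
and all three velocities are initially positive. Let $s_2$ and $s_3$ be the first zeros of $\dot y$ and $\dot z$, possibly infinite. If $s_2<\infty$, the spike has three phases.

1. *Upstroke.* Up to and including $s_2$, the third equation of (4) keeps $\dot z>0$. Hence $s_2<s_3$.
2. *Membrane turnaround.* At $s_2$ we have $\gamma\dot x=\ddot y\le0$. Equality would give $\ddot x<0$, hence $\dot x>0$ just before $s_2$, and then $\dot y$ could not vanish at $s_2$. So $\dot x(s_2)<0$. Let $s_1<s_2$ be the last earlier zero of $\dot x$, and put $P=\Gamma_+(s_1)$.
3. *Output rise.* On $(s_2,s_3)$, the velocity $\dot y$ cannot return to zero while $\dot x<0$. Nor can $\dot x$ return to zero while $\dot y\le0<\dot z$. Therefore $\dot x\le0<\dot z$ on all of $[s_1,s_3)$.

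If $s_2=\infty$, then $y$ and $z$ increase to limits. Since $\ddot y$ is bounded, $\dot y\to0$, so $x$ converges too. The circuit latches at an equilibrium, which we then call $P$. In both cases
$$f(P)=0,\qquad g(P)\ge0,\qquad h(P)\ge0.\tag{5}$$

Let $\hat x$ and $\hat y$ be the suprema of $x$ and $y$ on $\Gamma_+$ before $s_2$, and let $\hat z$ be that of $z$ before $s_3$. The neuron *fires* if its output exceeds a fixed detection level in $(z^*,\hat z)$. Theorem 1 shows that, for excitatory stimuli, the choice of this level is immaterial.

## III. Threshold Dynamics and Excitability

### A. Comparison at Equal Inverter Voltage

At equal times, a higher membrane potential produces more inhibition. At equal values of $y$ it produces less, because the output has had less time to rise.

**Lemma 1.** Let $(x_\Gamma(y),y,z_\Gamma(y))$, for $y$ in an interval $J$, be a $C^1$ curve tangent to the unforced vector field, with $z_\Gamma'\ge0$. As long as $y\in J$ and $i\ge0$, the inequalities
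$$x\ge x_\Gamma(y),\qquad z\le z_\Gamma(y)\tag{6}$$
are preserved.

*Proof.* On the curve, $f=x_\Gamma'g$ and $h=z_\Gamma'g$. Put $d_1=x-x_\Gamma(y)$ and $d_2=z_\Gamma(y)-z$. Subtracting these two identities from the equations for $\dot d_1$ and $\dot d_2$ gives
$$\dot d_1=-(\bar a+x_\Gamma'\bar\gamma)\,d_1+\bar\beta\,d_2+u,\qquad \dot d_2=z_\Gamma'\bar\gamma\,d_1-\bar c\,d_2 .$$
Apply (P). ∎

The lemma does not require $y(t)$ to be monotone.

### B. Inverter Node Threshold as Spiking Criterion

**Theorem 1.** Start from any state with $y<y^*$ and $z<z^*$, such as $X_r$, and apply a stimulus of any sign.

(a) As long as $y<y^*$, the output satisfies $z<z^*$.

(b) Suppose that $y$ first reaches $y^*$ at time $t_0$. Then $x$ has already exceeded $x^*$. If $i\ge0$ from $t_0$ on, then $y$ increases strictly for as long as it remains below $\hat y$, and
$$\sup x\ge\hat x,\qquad \sup y\ge\hat y,\qquad \sup z\ge\hat z .$$

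In particular, **an excitatory stimulus fires the neuron if and only if $v_{GNA}$ falls to $V-y^*$.**

*Proof.* The gate equations can be written
$$\dot\eta=-\bar\gamma\,\xi-\bar b\,\eta,\qquad \dot\zeta=\bar\delta\,\eta-\bar c\,\zeta .\tag{7}$$
The second equation keeps $\zeta>0$ while $\eta\ge0$. This proves (a) and gives $z(t_0)<z^*$. The first keeps $\eta>0$ while $\xi\le0$, so $x$ exceeds $x^*$ before $t_0$.

*Step 1: crossing.* At $t_0$ we have $\dot y\ge0$, hence $x\ge x^*$. If $x(t_0)=x^*$, then $f>0$ there, because $z<z^*$. In either case $\xi>0$ just after $t_0$, and (7) then gives $y>y^*$ just after $t_0$.

*Step 2: upstroke.* Together with $X^*$, the orbit $\Gamma_+$ is a graph over $[y^*,\hat y)$ with $z_\Gamma'>0$. The inequalities (6) hold at $t_0$, so they persist by Lemma 1. Consequently
$$\dot y\ge g(x_\Gamma(y),y)>0\qquad\text{for } y^*<y<\hat y .$$
The trajectory therefore passes every level $y\in(y^*,\hat y)$ with $x\ge x_\Gamma(y)$. This proves the bounds on $x$ and $y$.

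*Step 3: waiting for the output.* If $y$ never reaches $y_P$, then $s_2=\infty$ and $y\to\hat y$. In that case $z\to Z(\hat y)=\hat z$ and the proof is complete.

Otherwise $y$ reaches $y_P$ with $x\ge x_P$ and $z\le z_P$. By (5), the differences $d_1=x-x_P$ and $d_2=y-y_P$ satisfy
$$\dot d_1=-\bar a d_1+\bar\alpha d_2+\bar\beta(z_P-z)+u,\qquad \dot d_2=\bar\gamma d_1-\bar b d_2+g(P).$$
By (P), they stay nonnegative while $z\le z_P$. During that time $\dot z\ge h(y_P,z)$.

If $s_2=\infty$, this gives $\sup z\ge z_P=\hat z$. If $s_2<\infty$, then $h(P)>0$, so $z$ reaches $z_P$ in finite time with $x\ge x_P$ and $y\ge y_P$.

*Step 4: comparison at equal output.* On $[s_1,s_3)$, the orbit $\Gamma_+$ is a graph $(\tilde x(z),\tilde y(z),z)$ with $\tilde x'\le0$. Now put $d_1=x-\tilde x(z)$ and $d_2=y-\tilde y(z)$. As in Lemma 1,
$$\dot d_1=-\bar a d_1+(\bar\alpha-\tilde x'\bar\delta)\,d_2+u,\qquad \dot d_2=\bar\gamma d_1-(\bar b+\tilde y'\bar\delta)\,d_2 .$$
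By (P), $y\ge\tilde y(z)$. Hence $\dot z\ge h(\tilde y(z),z)>0$ for $z_P\le z<\hat z$, and $\sup z\ge\hat z$. ∎

Theorem 1 is an exact all-or-none law: no excitatory waveform gives an output whose supremum lies strictly between $z^*$ and $\hat z$. It covers input spike trains, and also waveforms that begin with an inhibitory phase. It applies afresh each time the state returns to $y<y^*$, $z<z^*$.

The threshold comes from a DC analysis and depends on no capacitance. For example, take the weak-inversion law $I=I_0e^{|V_{GS}|/nU_T}(1-e^{-|V_{DS}|/U_T})$. The balance $A(X^*)=0$ then reads
$$y^*=z^*+nU_T\ln\!\left[\frac{I_{0,K}}{I_{0,Na}}\cdot\frac{1-e^{-x^*/U_T}}{1-e^{-(V-x^*)/U_T}}\right].$$
When $z^*$ is small and both transistors are saturated, the threshold is set by the strength ratio of MN$_K$ to MP$_{Na}$.

### C. Separatrix and Critical Charge

Consider excitatory stimuli of finite duration applied at rest. Call one *borderline* if it does not fire but is an $L^1$ limit of firing ones with a common bounded support. A signal has an *intrinsic threshold* if its supremum is the same for all borderline stimuli.

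Such a stimulus is borderline whenever it does not fire and its trajectory converges to $X^*$. Indeed, near $X^*$ the quantity $\omega=\xi-\theta$ obeys $\dot\omega=\rho(t)\omega+u$ with $\rho$ bounded. Any small late pulse makes $\omega$ positive and sends the state along $\Gamma_+$.

The next lemma builds two families of borderline stimuli, using a conditioning current followed by a brief test pulse, as in [5]. With coefficients evaluated at $X^*$, define
$$\kappa_0=\frac{\lambda+a}{\gamma}-\frac{\beta\delta}{c(\lambda+c)}\;<\;\kappa=\frac{\lambda+a}{\gamma}-\frac{\beta\delta}{(\lambda+c)^2}.\tag{8}$$

**Lemma 2.** For small $\eta>0$, there are two borderline stimuli whose test pulses end at $x=x^*+\kappa_0\eta+o(\eta)$ and at $x=x^*+\kappa\eta+o(\eta)$, respectively. For the first, $\sup x\to x^*$ as $\eta\to0$.

*Proof.* A small constant current brings the state close to a nearby equilibrium with $x>x_r$. From there, choose $i=C_m\dot x-A$ so that $x$ follows a slow ramp to any level below $x^*$.

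Since $b$ and $c$ are bounded below, $y$ and $z$ track their static values as accurately as desired. The current is thus close to $-N(x)>0$, so the stimulus is excitatory. It does not fire, because $x<x^*$.

We can therefore approach the static point with $y=y^*-\eta$, at which $\zeta=\delta\eta/c+o(\eta)$. The unforced velocity there is $(N(x)/C_m,0,0)$. Applying $\ell$ gives $\lambda\,\ell\cdot(X-X^*)=N(x)/C_m+o(\eta)<0$, so $\xi<\theta$. This is the first conditioning state.

For the second, release the neuron from a static point much closer to $X^*$. It follows $\Gamma_-$ and reaches $y=y^*-\eta$ with $\zeta=\delta\eta/(\lambda+c)+o(\eta)$, again with $\xi<\theta$.

In both cases a large, brief pulse raises $x$ at almost constant $y$ and $z$. End it when $\xi=\theta$. The state then stays near $X^*$ and converges to it, so by Theorem 1 it never fires. Equation (3) gives the stated values. ∎

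Slightly longer test pulses give responses that follow $\Gamma_+$ as closely as desired. The heights in Theorem 1 are therefore sharp for the first spike.

To describe all borderline stimuli, we use one further condition.

**(R)** *Recovery without undershoot:* $\Gamma_-$ converges to $X_r$, with $\dot y<0$ throughout.

This condition concerns a single unforced transient. It holds when both gate nodes are fast enough, because $\Gamma_-$ then lies on a one-dimensional slow manifold close to the static curve [11].

**Theorem 2.** Assume (R), and apply an excitatory stimulus of finite duration at rest. The neuron either fires, or converges without firing to $X_r$ or to $X^*$. The last case occurs exactly for the borderline stimuli. Thus the separatrix is the stable manifold of $X^*$, and every borderline stimulus has $\sup y=y^*$.

*Proof.* We first show that $y\ge y_r$ until firing. By (R) and (4), both $y$ and $z$ decrease along $\Gamma_-$. This orbit is therefore a graph over $(y_r,y^*)$ with $z_\Gamma'>0$.

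Apply the stimulus from a point of $\Gamma_-$. Lemma 1 gives $\dot y\ge g(x_\Gamma(y),y)$. The right side describes the motion along $\Gamma_-$, which never reaches $y_r$, so $y>y_r$ by scalar comparison. Letting the initial point tend to $X_r$ proves the claim.

Now suppose that the neuron does not fire. Its limit set $\Omega\subset D$ is compact and invariant under the unforced flow, and $y_r\le y\le y^*$ on it. Let $X_0$ minimise $y$ on $\Omega$. At this point $\dot y=0$ and $\ddot y\ge0$, so
$$y_0=Y(x_0),\qquad x_r\le x_0\le x^*,\qquad f(X_0)\ge0 .$$
At a minimiser of $z$ on $\Omega$ we have $z=Z(y)\ge Z(y_0)$. Hence $z_0\ge Z(y_0)$, and
$$0\ge N(x_0)/C_m=f(x_0,y_0,Z(y_0))\ge f(X_0)\ge0 .$$
Equality holds throughout, so $X_0$ is $X_r$ or $X^*$.

In the first case, stability gives convergence to $X_r$. In the second, $y\equiv y^*$ on $\Omega$. Then $g=0$ forces $x\equiv x^*$, and $f=0$ forces $z\equiv z^*$, so $\Omega=\{X^*\}$.

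Finally, returning to $X_r$ without firing persists under small $L^1$ perturbations with bounded support. Such stimuli are not borderline. Those converging to $X^*$ are borderline, as shown above. ∎

Under (R), this proves the separatrix hypothesis of [2]. Integrating (1) also gives the exact critical charge:
$$\int_0^\infty i\,dt=C_m(x^*-x_r)+\int_0^\infty(I_K-I_{Na})\,dt .$$
The first term is intrinsic. The slow ramps of Lemma 2 make the second arbitrarily large. This confirms the finding of [2] that the injected charge is not intrinsic.

### D. Membrane Potential Threshold

By Theorem 1, exceeding $x^*$ is always necessary for firing. We now ask when it is sufficient.

Let the subscripts $+$ and $-$ denote maxima and minima over the box $[0,V]\times[0,y^*]\times[0,z^*]$, except that $\beta_-$ is taken over the slice $x=x^*$. The minima used below are positive. Define
$$k=\max\Big(\frac{\alpha_+}{b_-},\frac{a_+}{\gamma_-}\Big),\qquad \Lambda=k\gamma_+,\qquad K=k-\frac{\beta_-\delta_-}{(c_++\Lambda)^2}.\tag{9}$$

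**Theorem 3.** Consider excitatory stimuli applied at rest.

(a) Without firing, $x-x^*\le K(y^*-y)$ at all times. Hence any stimulus that takes $v_m$ above $x^*+\max(K,0)\,y^*$ fires.

(b) If $K\le0$, the neuron fires if and only if $v_m$ exceeds $x^*$.

(c) If $\kappa>0$, some stimuli take $v_m$ above $x^*$ without firing, and $v_m$ has no intrinsic threshold.

(d) In every design, the value of $v_m$ at the end of a borderline test pulse depends on the preceding stimulus.

*Proof.* Parts (c) and (d) follow from Lemma 2 and (8). Part (b) follows from (a) and Theorem 1.

For (a), suppose that the neuron never fires, so that $\eta,\zeta>0$. Besides (7), we have
$$\dot\xi=-\bar a\xi-\bar\alpha\eta+\bar\beta\zeta+u .$$
Here we change $x$ to $x^*$ first, so that $\bar\beta\ge\beta_-$. Put $\sigma=\delta_-/(c_++\Lambda)$ and $m=\beta_-/(c_++\Lambda)$.

*Step 1: $\dot\eta\le\Lambda\eta$.* This holds strictly at rest. Wherever $\dot\eta\ge\Lambda\eta$, equation (7) gives $\xi<0$, and hence $\dot\xi\ge-\alpha_+\eta$. Then
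$$\ddot\eta=-\gamma\dot\xi-b\dot\eta\le(\gamma_+\alpha_+-b_-\Lambda)\,\eta\le0 .$$
So $\dot\eta-\Lambda\eta$ decreases wherever it is nonnegative, and it cannot become positive.

*Step 2: $\zeta\ge\sigma\eta$.* At rest, $\bar c\zeta=\bar\delta\eta$, so the inequality holds initially. It persists because
$$\frac{d}{dt}(\zeta-\sigma\eta)\ge\delta_-\eta-c_+\zeta-\sigma\Lambda\eta=-c_+(\zeta-\sigma\eta).$$

*Step 3: $w=\xi-k\eta+m\zeta\le0$.* Put $\mu=k\bar\gamma-\bar a$, which lies in $[0,\Lambda]$. Then
$$\dot w=\mu w+(\mu k+k\bar b-\bar\alpha+m\bar\delta)\,\eta+\big(\bar\beta-m(\bar c+\mu)\big)\zeta+u\;\ge\;\mu w+m\delta_-\eta .$$
Suppose that $w(t_1)>0$. Then $w$ is nondecreasing after $t_1$. It is also bounded, so $\eta$ is integrable.

Since $\dot\eta$ is bounded, $\eta\to0$, and then $\zeta\to0$ by (7). Thus $\liminf\xi\ge w(t_1)>0$. Equation (7) now makes $\dot\eta$ eventually smaller than a negative constant, which contradicts $\eta>0$.

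Steps 2 and 3 give $\xi\le(k-m\sigma)\eta=K\eta$. ∎

Both regimes occur with the same transistors.

- The constant $k$ is proportional to $C_1/C_m$, while the second term of $K$ does not depend on $C_1$. For small enough $C_1$, the membrane criterion of [2] is therefore exactly true.
- We have $\kappa\ge a/\gamma-\beta\delta/c^2$, and $\delta/c^2$ is proportional to $C_K$. For small enough $C_K$, that criterion is therefore false.

In all cases, $v_m$ can exceed $x^*$ without a spike by at most $ky^*$. The threshold thus looks constant when the first inverter is fast, which is consistent with the simulations of [2]. Part (d) shows that the threshold should be read as a crossing level, and not as an end-of-pulse value.

### E. Coupling Capacitances

Add constant capacitances $C_{xy},C_{yz},C_{xz}\ge0$ between the three nodes. Up to signs and constants, the node charges are
$$\begin{aligned}q&=C_mx+C_{xy}(x+y)+C_{xz}(x-z),\\ p&=C_1y+C_{xy}(x+y)+C_{yz}(y+z),\\ r&=C_Kz+C_{yz}(y+z)+C_{xz}(z-x).\end{aligned}\tag{10}$$
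They obey $\dot q=A+i$, $\dot p=F$ and $\dot r=G$. The equilibria are unchanged.

In the physical node voltages, the inverse capacitance matrix has nonnegative entries and a positive diagonal. Increasing $q$ or $r$ therefore cannot lower $x$ or $z$, and cannot raise $y$. In charge coordinates this gives
$$A_r<0,\qquad F_q>0,\qquad F_r\ge0,\qquad G_q\le0.\tag{11}$$

**Theorem 4.** Suppose that an unforced orbit leaving $X^*$ forms a $C^1$ graph $\Gamma(p)$ over $[p^*,p_1]$, with $q_\Gamma',r_\Gamma'\ge0$ and with $F>0$ for $p>p^*$. Let $x_1$ and $y_1$ be the voltages at $\Gamma(p_1)$. Consider excitatory stimuli from rest that keep the state in a compact subset of $D$.

(a) If $p$ first reaches $p^*$ with $r<r^*$, it keeps increasing strictly until, in finite time, $x\ge x_1$ or $y\ge y_1$.

(b) Suppose also that $\Gamma$ extends through $X_r$ as an invariant $C^1$ graph down to some $p_0\le p_r$, with $q_\Gamma'\ge0$ and $r_\Gamma'>0$. For every such stimulus that keeps $p\ge p_0$, we have $r\le r^*$ before the crossing and $r<r^*$ at it. The single condition $p=p^*$ then triggers the upstroke.

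*Proof.* Put $d_1=q-q_\Gamma(p)$ and $d_2=r_\Gamma(p)-r$. As in Lemma 1,
$$\begin{aligned}\dot d_1&=(\bar A_q-q_\Gamma'\bar F_q)\,d_1+(q_\Gamma'\bar F_r-\bar A_r)\,d_2+i,\\ \dot d_2&=(r_\Gamma'\bar F_q-\bar G_q)\,d_1+(\bar G_r-r_\Gamma'\bar F_r)\,d_2 .\end{aligned}$$
By (11) and (P), the inequality $d\ge0$ is preserved.

For (b), we have $d=0$ at rest. Once charge has been injected, $d_1$ and then $d_2$ are strictly positive. Hence $r<r_\Gamma(p)\le r^*$ while $p\le p^*$.

For (a), we have $F\ge0$ and $r<r^*$ at the crossing. Then (11) gives $q\ge q^*$, so $d\ge0$ there. We need two observations.

*First*, a state with $d_1\ge0$ cannot have both $x$ and $y$ below their values at $\Gamma(p)$. Otherwise, equality of $p$ in (10) would force a larger $z$, and then $d_1<0$.

*Second*, let $X\ne X^*$ satisfy $d\ge0$, $p^*\le p\le p_1$, $y\le y_1$ and $F=0$. We claim that $A(X)>0$ and $G(X)\ge0$.

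If $y$ were below its value at $\Gamma(p)$, then $F(X)\le F(\Gamma(p))$ would put $x$ below its value too. The first observation excludes this. Hence some point $X'=\Gamma(p')$ with $p'\ge p$ has the same $y$ as $X$.

Since $F(X')\ge0$, we have $x\le x'$. Since $r\le r_\Gamma(p)\le r_\Gamma(p')$, equation (10) then gives $z\le z'$. Moreover $X\ne X'$, because $F$ vanishes on this arc only at $X^*$. Therefore $A(X)>A(X')\ge0$ and $G(X)\ge G(X')\ge0$, as claimed.

It follows that
$$\dot F=F_q(A+i)+F_pF+F_rG$$
is positive near every such state. We may assume $y<y_1$ at the crossing. There $F$ cannot vanish, since $F<0$ just before would imply an earlier crossing.

After the crossing, compactness gives an $\varepsilon>0$ such that $\dot F>0$ whenever $0\le F\le\varepsilon$, as long as $p\le p_1$ and $y\le y_1$. Thus $\dot p=F$ stays above a positive constant until $y=y_1$ or $p=p_1$. In the latter case, the first observation gives $x\ge x_1$ or $y\ge y_1$. ∎

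The threshold quantity is now the charge stored on the inverter node, which is a fixed linear combination of the node voltages. The hypothesis in (b) is a real restriction: it can fail near rest if $C_{xz}$ dominates the response of the second inverter.

## IV. Conclusions and Perspectives

For model (1), one DC level of the first inverter node decides firing for every excitatory waveform, and the spike along the unstable manifold is the smallest possible spike. When recovery has no undershoot, all borderline stimuli approach that level along the separatrix. The membrane potential gives an equivalent criterion if $K\le0$ and has no intrinsic threshold if $\kappa>0$. In between, its subthreshold overshoot is bounded explicitly.

We have not evaluated $K$, $\kappa$ or condition (R) for the 65 nm design of [1], since this requires its compact models. With coupling capacitances, our result is conditional and covers the upstroke but not the output height. Removing these restrictions and including device noise remain open. For noise, the first passage of $v_{GNA}$ through $V-y^*$ is a natural event on which to base an analysis of spike jitter.
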